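\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lemma*}{Lemma \thesubsection}
\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{cor*}{Corollary \thesubsection}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition \thesubsection}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark \thesubsection}

\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\hat{\mathcal G}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RR}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ad}{Ad}

\title[A short proof of the curved orbit theorem]{A short proof of the
  curved orbit theorem\\ for Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan geometry, holonomy reduction, curved orbit, parallel tractor}
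\subjclass[2020]{53C29; 53C05; 53B15}

\begin{document}

\begin{abstract}
  By a theorem of \v Cap, Gover and Hammerl, a holonomy reduction of a
  Cartan geometry partitions the base into initial submanifolds, which
  look locally like orbits in the homogeneous model and carry Cartan
  geometries of their own. We prove the full theorem without normal
  coordinates, parallel transport or developments. The comparison with
  the model is given by a local trivialisation in which the reduction
  is constant. Its derivative at one point is the Cartan connection,
  and this identity yields both the local form of the curved orbits
  and their induced geometries. Since only first order information is
  used, the argument also applies to certain sections which are not
  parallel.
\end{abstract}

\maketitle

\section{Introduction}

A single parallel object can equip different parts of a manifold with
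different kinds of geometry. The standard example is a parallel tractor
of non-zero length on a conformal manifold. It defines an Einstein
metric away from a hypersurface and a conformal structure on that
hypersurface, as Gover showed for Riemannian signature in \cite{Gover}.
\v Cap, Gover and Hammerl found similar behaviour in projective
geometry \cite{CGH-proj}, and then explained it for all Cartan
geometries by their \emph{curved orbit theorem}
\cite[Theorem 2.6]{CGH}. If the holonomy of a geometry of type $(G,P)$
is reduced to a closed subgroup $H\subset G$, then the base splits into
pieces modelled on the $H$--orbits in $G/P$, and each piece inherits a
Cartan geometry of the type of its orbit. The theorem has since been
applied to conformal holonomy \cite{ADL}, to $(2,3,5)$ distributions
\cite{SW} and to distinguished curves \cite{GST}, among other topics.

The proof in \cite{CGH} uses normal coordinates, which are built from
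the flows of the constant vector fields of the Cartan connection. The
resulting local section is corrected by an exponential factor and shown
to be horizontal along radial curves. This gives a formula for the
reduction, and a comparison map is obtained by repeating the
construction on the model. The induced bundles are then identified by
a computation in the extended bundle of the model. For parallel
tractors on parabolic geometries, the same formula is derived from a
linear differential equation in \cite{CGH-poly}. Erickson
\cite{Erickson} later recast the construction of curved orbits in terms
of developments of paths. There the induced bundles appear as
\emph{curved cosets}, which are shown to be embedded by adapting the
proof of the closed subgroup theorem. All these approaches integrate
the connection along curves.

Our aim is to show that this integration can be left out. The reduction
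is a subbundle of the extension $\hG$ of the Cartan bundle
$p:\cG\to M$ to the structure group $G$. Take any local section $\tau$
of this subbundle which passes through a given point $u\in\cG$ and is
horizontal at that one point, and write
$$
v=\tau(p(v))\cdot\Phi(v),\qquad v\in\cG,\quad \Phi(v)\in G.
$$
By construction, $v$ lies in the subbundle exactly when $\Phi(v)\in H$.
The product rule shows that $T_u\Phi$ is the value of the Cartan
connection at $u$, so it is invertible. All parts of the theorem can be
read off from these two observations. Beyond elementary facts on
principal bundles, we need the inverse function theorem and, as does
\cite{CGH}, the textbook fact that orbits of Lie groups are initial
submanifolds.

The idea of comparing with the model and the definition of the induced
geometries are those of \cite{CGH}. So are the two formal steps which
end the proof, concerning the choice of a representative and the
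curvature. Behind the map $\Phi$ lies Ehresmann's description of a
Cartan connection as a principal connection on $\hG$ together with a
section of $\hG/P$ whose covariant derivative is invertible
\cite{Ehresmann,Kobayashi}. Indeed, the base map of $\Phi$ is this
section, written in the trivialisation $\tau$. Frames which are
parallel at one point are also a classical device. What we add is the
observation that such a frame, chosen inside the reduction, suffices
for the whole theorem.

The article is organised as follows. Sections \ref{cartan} to
\ref{initial} fix the definitions, and the theorem is stated and proved
in \ref{main}. Section \ref{appl} is not needed for the proof. There we
recover the comparison of two curved geometries in \ref{compare}, write
out a projective example in \ref{projective}, and discuss sections
which are not parallel in \ref{nonparallel}.

\section{Holonomy reductions and their curved orbits}

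\subsection{Cartan geometries}\label{cartan}
Manifolds are smooth, Hausdorff and second countable. We fix a Lie
group $G$ and a closed subgroup $P$, with Lie algebras $\fg$ and $\fp$,
and write $\pi:G\to G/P$ for the projection and $o=eP$ for the base
point. No connectedness assumptions are needed. General references are
\cite{CS,Sharpe}.

Let $p:\cG\to M$ be a principal $P$--bundle, with right action $r^b$
and fundamental vector fields $\zeta_Y$. A form
$\om\in\Omega^1(\cG,\fg)$ makes it a \emph{Cartan geometry of type
$(G,P)$} if
\begin{itemize}
\item[(C.1)] $(r^b)^*\om=\Ad(b^{-1})\circ\om$ for $b\in P$,
\item[(C.2)] $\om(\zeta_Y)=Y$ for $Y\in\fp$,
\item[(C.3)] each $\om_u:T_u\cG\to\fg$ is bijective.
\end{itemize}
In particular, $M$ and $G/P$ have the same dimension $n$. The
\emph{curvature} and the \emph{curvature function} are
$$
K=d\om+\tfrac12[\om,\om],\qquad
\kappa(u)(X,Y)=K(\om_u^{-1}X,\om_u^{-1}Y).
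$$
The latter depends only on the classes of $X$ and $Y$ in $\fg/\fp$. The
geometry is \emph{torsion--free} if $K$ is $\fp$--valued.

\subsection{Holonomy reductions and $P$--types}\label{reductions}
We regard $\cG$ as a subbundle of the principal $G$--bundle
$\hat p:\hG=\cG\times_PG\to M$. There is a unique principal connection
$\hat\om$ on $\hG$ which restricts to $\om$ on $\cG$. If $\cO$ is a
homogeneous space of $G$, sections of $\hG\times_G\cO=\cG\times_P\cO$
correspond to smooth maps $s:\hG\to\cO$ with
\begin{equation}\label{equiv}
  s(w\cdot g)=g^{-1}\cdot s(w),\qquad w\in\hG,\ g\in G.
\end{equation}

\begin{definition*}[\cite{CGH}]
  Such a map $s$ is a \emph{holonomy reduction of type $\cO$} if it is
  parallel, that is, if $T_ws$ vanishes on the horizontal space
  $\ker\hat\om_w$ for all $w\in\hG$. The \emph{$P$--type} of $x\in M$
  is the $P$--orbit $s(\cG_x)\subset\cO$. The points of $P$--type
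  $i\in P\backslash\cO$ form the \emph{curved orbit} $M_i$.
\end{definition*}

For $\al\in\cO$, let $G_\al$ be its stabiliser, with Lie algebra
$\fg_\al$, and put
$$
P_\al=G_\al\cap P,\qquad \cG_\al=\{v\in\cG: s(v)=\al\}.
$$
Thus $M_i=p(\cG_\al)$ for any $\al\in i$. Conjugation by $b\in P$ maps
$(G_\al,P_\al)$ onto $(G_{b\cdot\al},P_{b\cdot\al})$. Up to these
identifications the pair depends only on $i$, and we denote it by
$(H_i,P_i)$.

On the homogeneous model $\cG=G$, the reduction determined by $\al$ is
given by $s(g)=g^{-1}\cdot\al$. In that case $\cG_\al=G_\al$, and the
curved orbit is $G_\al\cdot o$.

\subsection{Initial submanifolds}\label{initial}
A subset $A\subset M$ is an \emph{initial submanifold} if it has a
manifold structure such that the inclusion is an immersion, and every
smooth map to $M$ with values in $A$ is smooth as a map to $A$.
Applying the second property to the inclusion shows that this structure
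is unique. We write $\cG|_A$ for the pullback of $\cG$ to $A$. Two
standard facts will be used.
\begin{itemize}
\item[(I.1)] If a Lie group $H$ acts smoothly on a manifold, then each
  orbit $H\cdot z$, with the manifold structure of $H/H_z$, is an
  initial submanifold; see \cite[Theorem 5.14]{KMS}. In particular,
  $H\to H\cdot z$ is a principal $H_z$--bundle.
\item[(I.2)] If $A$ is covered by open sets $N\subset M$ such that the
  sets $A\cap N$ are initial submanifolds of one dimension, then $A$ is
  an initial submanifold which contains them as open submanifolds.
\end{itemize}
For (I.2), note that countably many of the sets $N$ suffice, that the
manifold structures agree on overlaps by uniqueness, and that both
defining properties are local.

\subsection{The curved orbit theorem}\label{main}
The following is Theorem 2.6 of \cite{CGH}.

\begin{thm*}
  Let $s$ be a holonomy reduction of type $\cO$ of a Cartan geometry
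  $(\cG\to M,\om)$ of type $(G,P)$. Let $i\in P\backslash\cO$ be such
  that $M_i\neq\emptyset$, and let $\al\in i$.
  \begin{itemize}
  \item[(i)] For every $x\in M_i$ there is a diffeomorphism
    $\ph:N\to N'$ between open neighbourhoods of $x\in M$ and
    $o\in G/P$ such that
    $$
    \ph(x)=o,\qquad \ph(M_i\cap N)=(G_\al\cdot o)\cap N'.
    $$
    The set $M_i$ is an initial submanifold of $M$.
  \item[(ii)] There is a canonical Cartan geometry
    $(\cG_i\to M_i,\om_i)$ of type $(H_i,P_i)$. When $(H_i,P_i)$ is
    identified with $(G_\al,P_\al)$, there is an embedding of principal
    bundles $j_\al:\cG_i\to\cG|_{M_i}$, with image $\cG_\al$, such that
    $j_\al^*\om=\om_i$.
  \item[(iii)] The curvature of $\om_i$ is $K_i=j_\al^*K$, and $\om_i$
    is torsion--free whenever $\om$ is. For $u\in\cG_i$, the
    restriction of $\kappa(j_\al(u))$ to
    $\Lambda^2(\fg_\al/(\fg_\al\cap\fp))$ has values in $\fg_\al$ and
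    equals the value $\kappa_i(u)$ of the curvature function of $\om_i$.
  \end{itemize}
\end{thm*}

We shall deduce all three parts from one local statement.

\begin{lemma*}
  Let $u\in\cG_\al$ and $x=p(u)$. There are open neighbourhoods $N$ of
  $x$ and $N'$ of $o$, and an isomorphism of principal $P$--bundles
  $\Phi:p^{-1}(N)\to\pi^{-1}(N')$ covering a diffeomorphism
  $\ph:N\to N'$, such that
  $$
  \Phi(u)=e,\qquad T_u\Phi=\om_u,\qquad
  s(v)=\Phi(v)^{-1}\cdot\al\quad\text{for all }v\in p^{-1}(N).
  $$
\end{lemma*}

\begin{proof}[Proof of Lemma \ref{main}]
  Since $G$ acts transitively on $\cO$, equation \eqref{equiv} shows
  that $s:\hG\to\cO$ is a submersion, even on each fibre. So
  $s^{-1}(\al)$ is a submanifold of $\hG$, and its tangent space
  $\ker T_us$ at $u$ contains $\ker\hat\om_u$. Using a chart, choose a
  submanifold $S\subset s^{-1}(\al)$ through $u$ with
  $T_uS=\ker\hat\om_u$. Inverting $\hat p|_S$ near $u$ gives a local
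  section $\tau:N\to\hG$ with
  $$
  \tau(x)=u,\qquad s\circ\tau=\al,\qquad \hat\om_u\circ T_x\tau=0.
  $$
  Define a smooth $P$--equivariant map $\Phi:p^{-1}(N)\to G$ by
  \begin{equation}\label{Phi}
    v=\tau(p(v))\cdot\Phi(v).
  \end{equation}
  Then $\Phi(u)=e$, and applying $s$ to \eqref{Phi} gives
  $s(v)=\Phi(v)^{-1}\cdot\al$. Differentiating \eqref{Phi} in a
  direction $\xi\in T_u\cG$ gives
  \begin{equation}\label{dPhi}
    \xi=T_x\tau(T_up(\xi))+\zeta_{T_u\Phi(\xi)}(u),
  \end{equation}
  where $\zeta$ now refers to the action of $G$ on $\hG$. Applying
  $\hat\om$, we obtain $\om_u(\xi)=T_u\Phi(\xi)$.

  Being equivariant, $\Phi$ covers a smooth map $\ph:N\to G/P$. By
  (C.3), $T_x\ph\circ T_up=T_e\pi\circ\om_u$ is onto, so $T_x\ph$ is
  onto and hence bijective. After shrinking $N$, the map $\ph$ is a
  diffeomorphism onto an open set $N'$, and an equivariant map of
  principal bundles covering a diffeomorphism is an isomorphism.
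\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $x\in M_i$, and apply the lemma at any $u\in\cG_\al$ over $x$.
  Since $s(v)=\al$ if and only if $\Phi(v)\in G_\al$, we have
  \begin{equation}\label{key}
    \Phi\big(\cG_\al\cap p^{-1}(N)\big)=G_\al\cap\pi^{-1}(N').
  \end{equation}

  (i) Projecting \eqref{key} to the base gives
  $\ph(M_i\cap N)=(G_\al\cdot o)\cap N'$, and $\ph(x)=o$. By (I.1) and
  (I.2), $M_i$ is an initial submanifold.

  (ii) By \eqref{key}, $\cG_\al$ is a submanifold of $\cG$, and over
  $M_i\cap N$ the map $\Phi$ identifies $\cG_\al\to M_i$ equivariantly
  with the restriction of $G_\al\to G_\al\cdot o$ to an open subset.
  Hence $\cG_i:=\cG_\al$ is a principal $P_\al$--bundle over $M_i$. Its
  inclusion $j_\al$ into $\cG|_{M_i}$ is an embedding, because a local
  section over $U\subset M_i$ turns it into
  $U\times P_\al\subset U\times P$. Passing to tangent spaces in
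  \eqref{key} gives
  $$
  \om_u(T_u\cG_\al)=T_u\Phi(T_u\cG_\al)=\fg_\al .
  $$
  As $u\in\cG_\al$ was arbitrary, $\om_i:=j_\al^*\om$ is
  $\fg_\al$--valued and satisfies (C.3). It inherits (C.1) and (C.2)
  from $\om$.

  Any other representative of $i$ has the form $b\cdot\al$ with
  $b\in P$. By \eqref{equiv}, $r^{b^{-1}}$ maps $\cG_\al$ onto
  $\cG_{b\cdot\al}$. It covers the identity, is equivariant over
  $q\mapsto bqb^{-1}$, and pulls $\om$ back to $\Ad(b)\circ\om$. It is
  therefore an isomorphism of the two geometries over the
  identification of their types from \ref{reductions}, so the
  construction is canonical.

  (iii) Pullback commutes with $d$ and with the bracket, so
  $K_i=j_\al^*K$. If $K$ has values in $\fp$, then $K_i$ has values in
  $\fg_\al\cap\fp$, the Lie algebra of $P_\al$. Finally, for
  $X,Y\in\fg_\al$, evaluating $K_i=j_\al^*K$ on the vectors
  $\om_u^{-1}X,\ \om_u^{-1}Y\in T_u\cG_\al$ gives
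  $\kappa(j_\al(u))(X,Y)=\kappa_i(u)(X,Y)\in\fg_\al$.
\end{proof}

\begin{remark*}
  The radially horizontal section constructed in \cite{CGH} is one
  possible choice of $\tau$, and for it $\Phi$ is the comparison map
  with the model used there. That choice has the further merit of
  giving a formula for $s$ in normal coordinates. Such a formula is
  needed for the polynomiality results of \cite{CGH-poly}, which our
  argument does not address.
\end{remark*}

\section{Applications and an example}\label{appl}

\subsection{Comparison of two geometries and zero loci}\label{compare}
The map $\Phi$ controls $s$ on all of $p^{-1}(N)$, and so it matches
all curved orbits meeting $N$ at once. In particular, it yields the
comparison lemma of \cite[Section 2.6]{CGH}.

\begin{cor*}
  Let $s$ and $\tilde s$ be holonomy reductions of type $\cO$ of Cartan
  geometries $\cG\to M$ and $\tilde\cG\to\tilde M$ of type $(G,P)$.
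  Suppose that $x\in M$ and $\tilde x\in\tilde M$ have the same
  $P$--type. Then there are open neighbourhoods $N$ and $\tilde N$ of
  these points and a principal bundle isomorphism
  $\Psi:\cG|_N\to\tilde\cG|_{\tilde N}$ with $\tilde s\circ\Psi=s$. Its
  base map sends $x$ to $\tilde x$, and $M_k\cap N$ onto
  $\tilde M_k\cap\tilde N$ for every $k\in P\backslash\cO$.
\end{cor*}

\begin{proof}
  Choose $u$ over $x$ and $\tilde u$ over $\tilde x$ with
  $s(u)=\tilde s(\tilde u)$. Lemma \ref{main} gives maps $\Phi$ and
  $\tilde\Phi$, which we restrict so that they have the same image.
  Then $\Psi=\tilde\Phi^{-1}\circ\Phi$ satisfies $\Psi(u)=\tilde u$ and
  $\tilde s\circ\Psi=s$, so its base map preserves $P$--types.
\end{proof}

Suppose next that $\cO$ is an orbit in a representation $V$ of $G$, so
that $s$ is a parallel section of the tractor bundle $\cG\times_PV$.
Let $W\subset V$ be a $P$--invariant subspace. By Lemma \ref{main},
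$\ph$ maps the zero locus in $N$ of the induced section of
$\cG\times_P(V/W)$ onto
$$
\{gP\in N': g^{-1}\cdot\al\in W\}.
$$
For parabolic geometries, this is the description of the zero loci of
normal solutions of first BGG equations given in
\cite[Section 2.7]{CGH}.

\subsection{A projective tractor metric}\label{projective}
Let $G=SL(n+1,\RR)$, and let $P$ be the stabiliser of the ray through
the first basis vector, so that $G/P=S^n$. The points of $\hG$ are the
unimodular frames of $\cT=\cG\times_P\RR^{n+1}$. Those of $\cG$ are the
frames whose first vector lies in the distinguished ray of $\cT$. A
parallel metric $h$ on $\cT$, over a connected base, defines the
reduction which assigns to each frame its Gram matrix.

Here $\tau$ is a local unimodular frame which extends $u$, has constant
Gram matrix $\al$, and has vanishing covariant derivative at $x$. Let
$X$ be a local section generating the distinguished ray, with
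components $X^0,\dots,X^n$ in this frame. Then \eqref{Phi} gives
$$
\ph=\RR_+\cdot(X^0,\dots,X^n),\qquad\text{while}\qquad
h(X,X)=\sum_{A,B}\al_{AB}X^AX^B.
$$
So $\ph$ carries the decomposition of $N$ by the sign of $h(X,X)$ to
the decomposition of $N'\subset S^n$ by the sign of a constant
quadratic form. This is the decomposition $M_+\cup M_0\cup M_-$ of
\cite[Section 3.1]{CGH}.

\subsection{Sections which are not parallel}\label{nonparallel}
The sets $M_i$ and $\cG_\al$ make sense for any smooth section of
$\cG\times_P\cO$. Stratifications arising from tractors which are not
parallel have been studied by other methods, for instance by Flood and
Gover \cite{FG} for the metrizability equation. The proof in \ref{main}
shows how much of the theorem persists in this generality.

\begin{prop*}
  Let $s:\hG\to\cO$ be any smooth map satisfying \eqref{equiv}, and let
  $\al\in i\in P\backslash\cO$ with $M_i\neq\emptyset$.

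  (1) If $T_us$ vanishes on $\ker\hat\om_u$ for all $u\in\cG_\al$, then
  all conclusions of Theorem \ref{main} hold for $M_i$.

  (2) Let $u\in\cG_\al$. There is an isomorphism $\Phi$ as in Lemma
  \ref{main}, without the requirement $T_u\Phi=\om_u$, if and only if
  $s|_{\cG}$ is a submersion at $u$. If this holds for all
  $u\in\cG_\al$, then part (i) of Theorem \ref{main} holds for $M_i$.
\end{prop*}

\begin{proof}
  (1) The proof of the lemma used parallelism only at the point $u$,
  and the lemma was applied only at points of $\cG_\al$.

  (2) The condition is necessary because $g\mapsto g^{-1}\cdot\al$ is a
  submersion. Assume that it holds, and put
  $L=\ker T_us\subset T_u\hG$. Both $T_u\cG$ and $\ker T_u\hat p$ have
  codimension $n$ in $T_u\hG$, and $T_us$ maps each of them onto
  $T_\al\cO$. Hence each meets $L$ in a subspace of codimension $n$ in
  $L$. Having equal dimension, these two subspaces admit a common
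  complement $E$ in $L$.

  Now follow the proof of the lemma with $T_uS=E$. The section $\tau$
  exists because $E$ is complementary to $\ker T_u\hat p$. If
  $T_u\Phi(\xi)=0$, then \eqref{dPhi} gives $\xi\in E\cap T_u\cG=0$. So
  $T_u\Phi$ is bijective, which is all that the last paragraph of that
  proof requires. The final claim holds because part (i) of the theorem
  was deduced from \eqref{key} and $\Phi(u)=e$ alone.
\end{proof}

\end{document}
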